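\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{mutthm}{Mutation Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Mutation and the uniqueness of circle graph limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diaconis, Holmes and Janson represented the limits of circle graphs by probability measures on chords, and left open the question of when two measures give the same limit. We show that, once isolated chords are removed, this happens exactly when mutations can bring the measures arbitrarily close together. We also answer the corresponding question for permutons and permutation graphs.
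\end{abstract}

\section{Introduction}

Much of what is known about circle graphs has been obtained by working with chord diagrams. Passing from a diagram to its intersection graph loses information, however, since one graph can be realised by many diagrams. The loss is described exactly by the following result. It rests on work of Bouchet~\cite{Bou}, of Gabor, Supowit and Hsu~\cite{GSH}, and of Courcelle~\cite{Cou}, and is stated in this form by Chmutov and Lando~\cite{CL}.

\begin{mutthm}
Two chord diagrams have the same intersection graph if and only if they are related by a sequence of mutations.
\end{mutthm}

A mutation cuts out two arcs that no chord joins to the rest of the circle, and puts them back reversed, interchanged, or both. For permutation graphs, a similar description comes from Gallai's modular decomposition~\cite{Gal}.

\medskip

Diaconis, Holmes and Janson~\cite{DHJ} developed a theory of intersection representations for dense graph limits. A probability measure $\mu$ on the chords of a circle defines a graph limit $\Gamma_\mu$, and they showed that every limit of circle graphs arises in this way. They obtained similar representations for interval, circular-arc and permutation graphs. The representing measure is not unique. They posed the problem of describing this non-uniqueness for interval graphs, and left the corresponding questions for the other classes open~\cite[Sections~8 and~10]{DHJ}. Here we solve the problem for circle graphs and for permutation graphs.

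\begin{theorem}\label{t1}
Let $\mu$ and $\nu$ be chord measures. Then $\Gamma_\mu=\Gamma_\nu$ if and only if $\mu$ and $\nu$ give the same mass to isolated chords and, unless this mass is $1$, their cores have mutants that are arbitrarily close to each other.
\end{theorem}

\begin{theorem}\label{t2}
Two permutons have the same graph limit if and only if block flips can bring them arbitrarily close to each other. In that case, for every $0<\eps<1$, at most $14/\eps$ block flips of each permuton bring them within distance $O(\eps^{1/3})$, where the implied constant is absolute.
\end{theorem}

When there is nothing to mutate, the representation is unique.

\begin{theorem}\label{t3}
Let $\mu$ be a chord measure that gives no mass to isolated chords and has only trivial shares. Then the only chord measures representing $\Gamma_\mu$ are the rotations and reflections of $\mu$. Similarly, a permuton with only trivial blocks is determined by its graph limit up to a flip of the whole square.
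\end{theorem}

The terms in these statements are explained in Section~\ref{s2} and Definitions~\ref{d1}--\ref{d3}. Informally, the core of a measure is what remains when the chords that cross nothing are deleted. Examples~\ref{e1} and~\ref{e2} show that Theorem~\ref{t1} fails if we ask for the mutants to be equal, and that it fails if isolated chords are not removed.

These theorems do not follow by passing to the limit in the Mutation Theorem. Samples of $n$ chords from $\mu$ and $\nu$ can be coupled so as to be mutants, but the number of mutations can grow with $n$, and the mutations need not correspond to any mutation of $\mu$. Our main step is a finite result, Proposition~\ref{p1}, which aligns two diagrams approximately with a number of mutations independent of $n$. To prove it, we mutate both diagrams at random along a few edges of Cunningham's split decomposition~\cite{Cun}, and show that a small sample of chords can then no longer tell them apart.

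For general graphons, uniqueness holds up to measure-preserving maps~\cite{BCL}, but such maps ignore the order of points on the circle. Unique representations are known for limits of threshold graphs~\cite{DHJt} and of interval orders~\cite{Jan}, and the graph limits of particular permutons were studied in~\cite{GGKK}. The closest work in method is that of Bassino, Bouvel, F\'eray, Gerin and Pierrot~\cite{BBFGP}, who used the unique representability of prime graphs to find the limits of uniformly random circle graphs and permutation graphs.

\section{Background}\label{s2}

This section fixes notation and collects the results that we need on chord diagrams and on sampling. For graph limits in general, see~\cite{Lov}. The letter $C$ denotes an absolute constant whose value may change from line to line.

\subsection{Words and chord diagrams}\label{s21}

A word is \emph{closed} if each of its letters occurs in it exactly twice. Its \emph{intersection graph} has the letters as vertices, two being adjacent when their occurrences alternate, and we say that the word \emph{realises} this graph. We write $\overline w$ for the reverse of $w$, and $w|S$ for the word obtained by deleting the letters outside a set $S$. A \emph{chord diagram} is a closed word considered up to rotation and reversal. Its letters are kept as labels.

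A \emph{pair} is an ordered pair $(p,q)$ of words such that $pq$ is closed. Its \emph{flips} are
\[ (p,q),\qquad (\overline p,\overline q),\qquad (q,p),\qquad (\overline q,\overline p), \]
and these give an action of the Klein four-group. Two pairs $(p,q)$ and $(p',q')$ are flips of each other exactly when $xpxq$ and $xp'xq'$ are the same diagram, where $x$ is a new letter.

If $w=w_1\,p\,w_2\,q\,w_3$ is closed and $(p,q)$ is a pair, then $(p,q)$, or its set of letters, is a \emph{share} of $w$. Replacing it by one of its flips is a \emph{mutation}, and does not change the intersection graph. Any of the five subwords may be empty. In particular, one mutation can rotate a closed subword or move it to another position. Shares of a diagram are read cyclically. The complement of a share is then a share, and mutating along either of them produces the same diagrams.

Let $H$ be a component of the intersection graph of $w$. Every other component lies in a single gap between cyclically consecutive letters of $H$. This has two consequences. First, the \emph{span} of $H$, meaning the subword of $w$ from the first letter of $H$ to the last, is closed. Second, a share $(p,q)$ of $w|H$ with $p$ and $q$ non-empty \emph{extends} to a share of $w$, namely the shortest subwords of $w$ containing $p$ and $q$.

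\subsection{The split decomposition}\label{s22}

Let $T$ be a tree whose leaves are the vertices of a graph $G$. The \emph{branches} at an internal node $u$ are the sets of leaves lying in the components of $T-u$. Let $G_u$ be the graph whose vertices are these branches, two being adjacent when $G$ has an edge between them.

\begin{theorem}\label{split}
Let $G$ be a connected circle graph with at least three vertices. There is a tree $T$, with leaf set $V(G)$ and with all internal nodes of degree at least three, such that:
\begin{enumerate}
\item each $G_u$ is complete, or is a star, or is realised by exactly one chord diagram;
\item every branch is a share of every diagram realising $G$.
\end{enumerate}
\end{theorem}

Here $T$ is Cunningham's canonical decomposition~\cite[Theorem~3]{Cun}. The graphs of the third kind in Item~1 are its prime components, whose unique realisability is due to Bouchet~\cite[Statement~4.4]{Bou}; see also~\cite{GSH}. Item~2 comes from the description of all diagrams of $G$ in~\cite[proof of Theorem~2]{CL}; see also~\cite{Cou}.

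Fix a diagram of $G$. Since $G$ is connected, each branch occupies exactly two maximal cyclic subwords, which we call its \emph{runs}. A letter occurs in both runs if and only if it has a neighbour outside the branch. Replacing each run of each branch at $u$ by a \emph{marker} letter for that branch gives a diagram $N_u$ that realises $G_u$.

A mutation of $N_u$ is induced by a mutation of the whole diagram along the corresponding union of branches. This leaves every other $N_{u'}$ unchanged, because either that union or its complement lies inside one branch at $u'$.

If $G_u$ is complete, or is a star with centre $y_1$, then $N_u$ has the form
\[ y_1\cdots y_m\,y_1\cdots y_m \qquad\text{or}\qquad y_1y_2\cdots y_m\,y_1\,y_m\cdots y_2, \]
respectively. In both cases $N_u$ is encoded by the cyclic order $(y_1,\dots,y_m)$, up to reversal. Every interval of this cyclic order is a share, and reversing the interval is a mutation.

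\subsection{Chord measures and permutons}

We identify the circle $\T=\mathbb R/\mathbb Z$ with $[0,1)$. A \emph{chord} is an unordered pair of points of $\T$, possibly equal. Two chords \emph{cross} if their ends are distinct and alternate. A \emph{chord measure} is a symmetric Borel probability measure on $\T^2$ with uniform marginals, regarded as the law of a random chord. The condition on the marginals is a normalisation that removes the freedom to reparametrise the circle. We use the distance
\[ d(\mu,\nu)=\sup_{I,J}|\mu(I\times J)-\nu(I\times J)|, \]
where $I$ and $J$ range over half-open arcs. It is invariant under rotations and reflections. On chord measures it metrises weak convergence, and the resulting space is compact.

Draw $n$ independent chords from $\mu$ and label them $1,\dots,n$. Almost surely, different chords have different ends, and reading the ends from $0$ gives a closed word. Call its intersection graph $G(n,\mu)$. These graphs converge to the graph limit $\Gamma_\mu$, and $\Gamma_\mu=\Gamma_\nu$ if and only if $G(n,\mu)$ and $G(n,\nu)$ have the same law for every $n$. The law of $G(n,\mu)$ depends continuously on $\mu$, since crossing is a continuous function of two chords with no common end.

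A closed word $w$ with $n$ letters defines a chord measure $\mu_w$ as follows. Divide $[0,1)$ into equal intervals $I_1,\dots,I_{2n}$. For each letter, in positions $i$ and $j$ say, spread mass $1/(2n)$ uniformly over each of $I_i\times I_j$ and $I_j\times I_i$. For the empty word we let $\mu_w$ be an arbitrary fixed chord measure.

A \emph{permuton}~\cite{HKMRS} is a probability measure on $[0,1]^2$ with uniform marginals. We regard it as a chord measure by sending $(x,y)$ to the chord $\{x/2,\,1-y/2\}$. Two such chords cross exactly when the two points form an inversion, so the graph limit of a permuton is the limit of its random inversion graphs. The words sampled from a permuton are \emph{permutation words}: they have the form $pq$, with each letter occurring once in $p$ and once in $q$.

\begin{lemma}\label{sample}
Draw $k$ independent chords from a chord measure $\mu$, discard a proportion $t$ of them by any rule, and let $w$ be the word of those that remain. Then $\E\, d(\mu,\mu_w)\le C(k^{-1/2}+\E t)$.
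\end{lemma}

\begin{proof}
Let $\xi$ be the symmetrised empirical measure of the remaining chords, and put $\Delta=d(\mu,\xi)$. Kiefer's inequality~\cite{Kie} shows that the empirical measure of all $k$ chords is at expected distance at most $Ck^{-1/2}$ from $\mu$. Hence $\E\Delta\le Ck^{-1/2}+\E t$.

For an arc $I$, let $I'$ be the union of the intervals $I_i$ whose positions correspond to ends lying in $I$. The proportion of ends in $[0,s)$ is within $\Delta$ of $s$, so $I\triangle I'$ has length at most $2\Delta$. Since $\mu_w(I'\times J')=\xi(I\times J)$, we get $d(\mu,\mu_w)\le5\Delta$. (If no chords remain then $t=1$, and the bound $d\le t$ suffices.)
\end{proof}

\begin{lemma}\label{cells}
Let $0<\eps\le1$. Suppose that $n$ letters are partitioned into cells of size at most $\eps n$, and let $B$ be a set of at most $\theta n$ of them. There is a random set $S$ of letters, disjoint from $B$ and meeting each cell at most once, such that
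\[ \E\, d(\mu_v,\mu_{v|S})\le C(\eps^{1/3}+\theta) \]
for every closed word $v$ on the $n$ letters.
\end{lemma}

\begin{proof}
Draw $k=\lceil\eps^{-2/3}\rceil$ letters independently and uniformly. Discard each draw that lies in $B$ or in the same cell as another draw, and let $S$ consist of the rest. Each draw is discarded with probability at most $\theta+k\eps$. Placing the ends of each draw uniformly in its two intervals gives $k$ independent chords from $\mu_v$, and the word of those that remain is $v|S$. Now apply Lemma~\ref{sample}.
\end{proof}

\section{Mutation and the main results}\label{s3}

We now define the operations in Theorems~\ref{t1}--\ref{t3}, beginning with mutation of measures.

\begin{definition}\label{d1}
Cut $[0,1)$ into five consecutive, possibly empty, intervals $X,P,Y,Q,Z$. We call $(P,Q)$ a \emph{share} of a chord measure $\mu$ if $\mu$-almost every chord with one end in $P\cup Q$ has both ends there. The share is \emph{trivial} if $P\cup Q$ has length $0$ or $1$. A \emph{mutation} along $(P,Q)$ pushes $\mu$ forward by the piecewise isometry that reassembles the intervals in one of the orders
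\[ X\,\overline P\,Y\,\overline Q\,Z,\qquad X\,Q\,Y\,P\,Z,\qquad X\,\overline Q\,Y\,\overline P\,Z, \]
where a bar denotes reversal. A \emph{mutant} of $\mu$ is the result of finitely many mutations.
\end{definition}

The mutations along trivial shares are the rotations and reflections of $\T$. A mutation of a word $w$ induces a mutation of $\mu_w$.

\begin{definition}\label{d2}
A \emph{block} of a permuton $\pi$ is a square $I\times J$ with $\pi(I\times J)=|I|=|J|$. It is \emph{trivial} if $|I|\in\{0,1\}$. A \emph{block flip} rotates a block by a half-turn, or reflects it in one of its diagonals.
\end{definition}

In terms of chord measures, block flips are the mutations with $P\subseteq[0,\frac12]$ and $Q\subseteq[\frac12,1]$. We use the same name for a mutation of a permutation word $pq$ along a share with one subword in $p$ and the other in $q$.

\begin{lemma}\label{closed}
Let $\mu_j\to\mu$ be a convergent sequence of chord measures.
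\begin{enumerate}
\item Mutation does not change the graph limit of a chord measure.
\item If $(P_j,Q_j)$ is a share of $\mu_j$, and the ends of these intervals converge to those of $P$ and $Q$, then $(P,Q)$ is a share of $\mu$.
\item If $\nu_j$ is obtained from $\mu_j$ by at most $K$ mutations and $\nu_j\to\nu$, then $\nu$ is obtained from $\mu$ by at most $K$ mutations.
\end{enumerate}
Items 2 and 3 also hold for permutons, blocks and block flips.
\end{lemma}

\begin{proof}
A mutation of a measure acts on a sample as a mutation of its word, which gives Item~1. Item~2 follows from the definition of $d$ and the uniformity of the marginals.

By compactness and induction, it is enough to prove Item~3 for $K=1$. Pass to a subsequence in which the same one of the three orders is always used and the cut points converge. By Item~2, the limiting cut points define a mutation of $\mu$. The piecewise isometries converge locally uniformly away from these points, and almost no chord of $\mu$ ends at one of them. Hence $\nu_j$ converges to this mutation of $\mu$. The conditions $P\subseteq[0,\frac12]$ and $Q\subseteq[\frac12,1]$ are preserved in the limit, which gives the last statement.
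\end{proof}

\begin{definition}\label{d3}
The \emph{degree} $\deg_\mu(c)$ of a chord $c$ is the $\mu$-measure of the set of chords crossing it, and $c$ is \emph{isolated} if its degree is $0$. We say that $\mu$ is \emph{reduced} if isolated chords have mass $0$. If they have mass less than $1$, the \emph{core} $\mu^\circ$ is obtained by conditioning $\mu$ on the chord not being isolated, and then reparametrising $[0,1)$ by the distribution function of the resulting marginal.
\end{definition}

\begin{lemma}\label{core}
Cores are reduced. Moreover, $\Gamma_\mu=\Gamma_\nu$ if and only if $\mu$ and $\nu$ give the same mass to isolated chords and, unless this mass is $1$, $\Gamma_{\mu^\circ}=\Gamma_{\nu^\circ}$.
\end{lemma}

\begin{proof}
Draw an infinite sequence of independent chords from $\mu$. Almost surely, the isolated vertices of its intersection graph are exactly the isolated chords. The reparametrisation is monotone and the conditioned marginal has no atoms, so the remaining vertices induce the graph of an infinite sample from $\mu^\circ$. This graph has no isolated vertices. Thus the law of the whole graph determines, and is determined by, the isolated mass together with $\Gamma_{\mu^\circ}$.
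\end{proof}

Two examples explain the form of Theorems~\ref{t1} and~\ref{t2}.

\begin{example}\label{e1}
Let $t$ be uniform on $[0,1]$. Let $\pi_<$ be the law of $(t,\frac{1\pm t}2)$, and $\pi_\times$ the law of $(\frac{1\pm t}2,\frac{1\pm t}2)$, all signs being independent and uniform. In both permutons, whether two points form an inversion is decided by the signs of the point with the larger $t$, and each answer has probability $\frac12$. So they have the same graph limit. However, the blocks of $\pi_\times$ of positive size are the squares centred at $(\frac12,\frac12)$, and every block flip fixes $\pi_\times$. Hence no finite sequence of block flips relates the two permutons.

The same example serves for Theorem~\ref{t1}. Both chord measures are reduced. A non-trivial share of $\pi_\times$ must be invariant under $x\mapsto-x$ and $x\mapsto x+\frac12$, and it follows that every mutant of $\pi_\times$ is a rotation or reflection of it. None of these is $\pi_<$.
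\end{example}

\begin{example}\label{e2}
Let $g$ be a probability density on $\T$ with $0<g<2$. Define a random chord as follows. With probability $\frac12$, choose its two ends independently with density $g$. Otherwise, let both ends be a single point chosen with density $2-g$. This gives a chord measure whose graph limit does not depend on $g$. It has only trivial shares, so its mutants are its rotations and reflections. For non-constant $g$, these stay at a positive distance from the measure with $g=1$.
\end{example}

\section{The proofs of Theorems~\ref{t1}--\ref{t3}}\label{s4}

We start with connected graphs. Given a partition of the vertices of a graph into cells, call a set $S$ of vertices \emph{scattered} if it meets each cell at most once and each vertex in $S$ has a neighbour outside its cell.

\begin{lemma}\label{mix}
Let $G$ be a connected circle graph with $N+1$ vertices, let $r$ be one of them, and let $1\le h<N$. There is a partition of $V(G)$ into cells of size at most $h$, one of which is $\{r\}$, with the following property.

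Let $v$ and $w$ be words that realise $G$ and begin with $r$. Then there are random words $v'$ and $w'$ such that $v'|S$ and $w'|S$ have the same law, up to renaming letters, for every scattered set $S$. They are obtained from $v$ and $w$, respectively, by at most $14N/h$ mutations along shares that avoid $r$ and have both subwords non-empty.
\end{lemma}

\begin{proof}
Root the tree $T$ of Theorem~\ref{split} at the leaf $r$. For a vertex $u\ne r$ of $T$, let $V_u$ be the set of leaves at or below $u$. In a word that realises $G$ and begins with $r$, let $P_u$ be the pair formed by the two runs of $V_u$.

\emph{Pieces and cells.} We use a standard way of cutting a tree into few pieces (compare~\cite{Fre}). Call $u$ \emph{heavy} if $|V_u|>h$, and \emph{light} otherwise. Leaves are light, and the child of $r$ is heavy. For heavy $u$, let $L_u$ be the union of the sets $V_c$ over its light children $c$. These sets partition $V(G)\setminus\{r\}$. Call a heavy node $u$ \emph{special} if $|L_u|>h$ or if it has at least two heavy children.

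At most $N/h$ nodes have $|L_u|>h$, and they include all heavy nodes with no heavy child. The nodes with at least two heavy children are fewer than those with none, so there are at most $2N/h$ special nodes. Every other heavy node has exactly one heavy child. These nodes therefore form vertical paths, each lying directly above its own special node. Cut each path greedily into \emph{segments} on which $\sum|L_u|\le h$. Two consecutive segments have combined sum greater than $h$, so there are at most $2N/h+2N/h$ segments.

The \emph{pieces} are the special nodes and the segments, and there are at most $6N/h$ of them. The cells are $\{r\}$, the set $\bigcup L_u$ for each segment (when it is non-empty), and the set $V_c$ for each light child $c$ of a special node.

\emph{The mutations.} We apply two rounds of mutations to each of $v$ and $w$.

The first round treats each special node $u$ for which $G_u$ is complete or a star. Call a marker of $N_u$ a \emph{key} marker if it belongs to the parent of $u$ or to a heavy child, or if it is the centre of the star. Fix an order of the key markers, beginning with that of the parent. Read the cyclic order of $N_u$ from the parent's marker, and bring the other key markers, one at a time and in the fixed order, into the next positions. Each needs at most one reversal of an interval avoiding the parent's marker. By Section~\ref{s22}, these reversals are induced by mutations that avoid $r$ and change no other $N_{u'}$. This round uses at most $6N/h+2N/h$ mutations.

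The second round runs through the pieces from the bottom up. For a piece with top node $u$, replace $P_u$ by a uniformly random one of its four flips, independently of all other choices. This uses at most $6N/h$ mutations. Call the resulting words $v'$ and $w'$.

\emph{Comparing the restrictions.} Fix a scattered set $S$. For a piece with top node $u$, let $R_u$ be the restriction of $P_u$ to $S$ just after $P_u$ has been flipped. Its law is invariant under flips. We prove, from the bottom up, that this law is the same for $v$ and $w$, up to renaming letters. This suffices, since the final word is $rprq$, where $(p,q)$ is the flipped pair of the top piece.

Take $P_u$ as it stands after the first round. For each piece directly below the current one, with top node $c$ say, replace both runs of $V_c$ by a new letter $y_c$. Then delete all remaining letters of $G$ that are not in $S$. If $(p,q)$ is the resulting pair, call the diagram $xpxq$ the \emph{skeleton} of the piece.

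The pair $R_u$ is a uniformly random flip of the pair obtained from $(p,q)$ by substituting the two words of $R_c$ for the two occurrences of each $y_c$. Flipping $(p,q)$ before this substitution has the same effect as flipping each $R_c$ suitably and flipping the result. The $R_c$ are independent and their laws are invariant under flips. Hence the law of $R_u$ depends only on the skeleton and on the laws of the $R_c$. It remains to check that $v$ and $w$ give the same skeleton, up to renaming the letters of $S$.

Suppose that the piece is a segment. Its skeleton has the letter $x$, one letter $y_c$, and at most one letter $s\in S$. Let $x$, $y_c$ and $s$ stand for the sets $V(G)\setminus V_u$, $V_c$ and $\{s\}$. Two of the letters alternate exactly when $G$ has an edge between the corresponding sets, so the intersection graph of the skeleton is the same for $v$ and $w$. If $s$ is present, it is adjacent to $x$ or $y_c$, because it has a neighbour outside its cell.

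A diagram with two chords is determined by its labelled intersection graph, and so is a diagram with three chords of which at least two cross. This is clear for two chords, for a triangle and for a path. In the remaining case, the third chord lies in one of the four gaps of a word $abab$, and these gaps are equivalent under rotations and reversals that preserve the labels. So the two skeletons agree.

Now suppose that the piece is a special node $u$. For each light child $c$, the set $V_c$ contains at most one $s\in S$. Such an $s$ has a neighbour outside $V_c$, so it occurs once in each run of $V_c$. The skeleton is therefore obtained from $N_u$ by deleting the markers of the light children that miss $S$, and renaming the others. If $G_u$ is neither complete nor a star, then $N_u$ is the same for $v$ and $w$ by Theorem~\ref{split}. Otherwise, after the first round, both cyclic orders consist of the key markers in the fixed order, followed by the other markers. The other markers belong to light children, so the two skeletons differ only by a renaming of letters of $S$.
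\end{proof}

We can now state the finite form of the main results.

\begin{proposition}\label{p1}
Let $v$ and $w$ be closed words that realise the same graph $G$ on $n$ vertices, and let $1/n\le\eps<1$.
\begin{enumerate}
\item Suppose that $\theta n$ vertices of $G$ have degree at most $\eps n$. Then at most $16/\eps$ mutations of each of $v$ and $w$ produce words $v'$ and $w'$ with $d(\mu_{v'},\mu_{w'})\le C(\eps^{1/3}+\theta)$.
\item Suppose that $v$ and $w$ are permutation words. Then at most $14/\eps$ block flips of each produce words $v'$ and $w'$ with $d(\mu_{v'},\mu_{w'})\le C\eps^{1/3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $h=\eps n$. For Item~1, call a component of $G$ \emph{large} if it has more than $h+1$ vertices. Let $H_1,\dots,H_m$ be the large components, so that $m\le1/\eps$, and choose a vertex $r_i$ in each $H_i$.

We first bring each of $v$ and $w$ to the form $z\,b_1\cdots b_m$, where $b_i$ is closed, begins with $r_i$, and contains $H_i$ but no other large component. Start with $z$ equal to the whole word. The spans of components are nested or disjoint, so some large component $H_i$ in $z$ has a span containing no other large component. Move this span out of $z$, to its proper place among the subwords already moved, and rotate it to begin with $r_i$. Repeating this uses at most $2m$ mutations.

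Next apply Lemma~\ref{mix} to the restrictions to each $H_i$, independently for different $i$. By Section~\ref{s21}, each of its mutations extends to a mutation of the whole word that takes place inside $b_i$. We obtain random words $v'$ and $w'$, each after at most $2/\eps+14/\eps$ mutations.

Use the cells of Lemma~\ref{mix} in the large components, and singleton cells elsewhere. Let $B$ be the set of vertices of degree at most $h$. Take $S$ as in Lemma~\ref{cells}, independently of $v'$ and $w'$. A vertex outside $B$ lies in a large component and has a neighbour outside its cell, so each $S\cap H_i$ is scattered. Given $S$, each of $v'|S$ and $w'|S$ is the concatenation of its independent restrictions to $H_1,\dots,H_m$. By Lemma~\ref{mix}, the measures $\mu_{v'|S}$ and $\mu_{w'|S}$ therefore have the same law.

Take separate copies of $S$ for the two words, and couple the two experiments so that these measures are equal. Lemma~\ref{cells} and the triangle inequality give
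\[ \E\, d(\mu_{v'},\mu_{w'})\le C(\eps^{1/3}+\theta). \]
Some outcome satisfies this bound, which proves Item~1.

For Item~2, write $v=pq$ and $w=p'q'$ as permutation words, and apply Lemma~\ref{mix} to $rprq$ and $rp'rq'$, where $r$ is a new letter. These words realise the connected graph obtained from $G$ by adding $r$ adjacent to every vertex. Every share used avoids $r$, so it has one subword in each half of the permutation word, and the mutation is a block flip. Every vertex of $G$ has the neighbour $r$ outside its cell. We can thus delete $r$ and finish as before, with $B=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t1} and~\ref{t2}]
Suppose that two chord measures have mutants that are arbitrarily close. By compactness, there are two sequences of mutants with a common limit $\rho$. By Lemma~\ref{closed} and continuity, both measures have the graph limit $\Gamma_\rho$. Together with Lemma~\ref{core}, this proves the `if' parts of both theorems.

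For the converse in Theorem~\ref{t1}, Lemma~\ref{core} allows us to assume that $\mu$ and $\nu$ are reduced, with $\Gamma_\mu=\Gamma_\nu$. Put
\[ \omega(\eps)=\mu\{c:\deg_\mu(c)\le\eps\}. \]
This function is right-continuous, and $\omega(\eps)\to0$ as $\eps\to0$.

Fix $0<\eps<1$. Couple samples of $n$ chords from $\mu$ and from $\nu$ so that their labelled intersection graphs are equal. By Hoeffding's inequality, with probability tending to $1$, every sampled chord $c$ of $\mu$ has $n\deg_\mu(c)+o(n)$ neighbours. Using Lemma~\ref{sample} and the law of large numbers, we can therefore choose words $v_n$ and $w_n$ that realise the same graph and satisfy
\begin{equation}\label{approx}
\mu_{v_n}\to\mu,\qquad \mu_{w_n}\to\nu,\qquad \limsup_{n\to\infty}\theta_n\le\omega(\eps).
\end{equation}
Here $\theta_n$ is the proportion of vertices of degree at most $\eps n$.

Apply Item~1 of Proposition~\ref{p1} to $v_n$ and $w_n$, and pass to a subsequence along which $\mu_{v_n'}\to\mu'$ and $\mu_{w_n'}\to\nu'$. By Lemma~\ref{closed}, $\mu'$ and $\nu'$ are obtained from $\mu$ and $\nu$ by at most $16/\eps$ mutations each. They satisfy
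\[ d(\mu',\nu')\le C\big(\eps^{1/3}+\omega(\eps)\big), \]
and the right-hand side tends to $0$ with $\eps$. This proves Theorem~\ref{t1}.

For permutons, the words $v_n$ and $w_n$ are permutation words, and no condition on degrees is needed. The same argument, using Item~2 of Proposition~\ref{p1}, proves Theorem~\ref{t2}.
\end{proof}

For Theorem~\ref{t3} we need a version of Lemma~\ref{mix} that uses no mutations. Call a share \emph{$h$-balanced} if it and its complement both have more than $h$ letters.

\begin{lemma}\label{rigid}
Let $h\ge1$, and let $G$ be a connected circle graph with more than $3h$ vertices. Suppose that some diagram of $G$ has no $h$-balanced share. Then $V(G)$ has a partition into cells of size at most $h$ such that all diagrams of $G$ have the same restriction to each scattered set.
\end{lemma}

\begin{proof}
By Theorem~\ref{split}, each edge of $T$ has more than $h$ leaves on exactly one side. Direct the edge towards that side, and let $u$ be a sink. Then $u$ is an internal node, and each branch at $u$ has size at most $h$. Take these branches as the cells.

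If $G_u$ were complete or a star, some interval in its cyclic order would give a share with more than $h$ and at most $2h$ letters. Such a share is $h$-balanced. So $N_u$ is the same for all diagrams of $G$. A letter of a scattered set occurs once in each run of its branch, so the restriction to that set is determined by $N_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Suppose that $\Gamma_\nu=\Gamma_\mu$. Fix $\eps>0$ with $\omega(\eps)+3\eps<1$, choose $v_n$ and $w_n$ as in~\eqref{approx}, and put $h=\eps n$. For all large $n$, the word $v_n$ has no $h$-balanced share, since otherwise Lemma~\ref{closed} would give a non-trivial share of $\mu$.

If the graph had two large components, the span of one of them would be an $h$-balanced share. Also, for large $n$, more than $3h$ vertices have degree greater than $h$. So there is exactly one large component $H$, and it has more than $3h$ vertices. Shares of $v_n|H$ extend to shares of $v_n$, so Lemma~\ref{rigid} applies to $H$.

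Apply Lemma~\ref{cells} with the resulting cells, with singleton cells outside $H$, and with $B$ the set of vertices of degree at most $h$. Then $v_n|S$ and $w_n|S$ are the same diagram, so their measures differ by a rotation or reflection. Hence $\mu_{w_n}$ is within $C(\eps^{1/3}+\theta_n)$ of a rotation or reflection of $\mu_{v_n}$. The rotations and reflections of $\mu$ form a compact set. Letting $n\to\infty$ and then $\eps\to0$ shows that $\nu$ belongs to it.

Now let $\mu$ and $\nu$ be permutons with the same graph limit, where $\mu$ has only trivial blocks, and fix $0<\eps<\frac13$. Write $v_n=pq$ and $w_n=p'q'$. For large $n$, the diagram $rprq$ has no $h$-balanced share, since otherwise the sides avoiding $r$ would give a non-trivial block of $\mu$ in the limit. Apply Lemma~\ref{rigid} to this diagram, and then Lemma~\ref{cells} to the letters other than $r$, with $B$ consisting of those in the cell of $r$. The set $S\cup\{r\}$ is scattered, so $(p'|S,q'|S)$ is a flip of $(p|S,q|S)$. This corresponds to a flip of the whole square, and we finish as before.
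\end{proof}

We end with three consequences. Example~\ref{e1} shows that a graph limit can have representatives in different mutation classes. Nevertheless, it singles out a canonical family of them.

\begin{corollary}
Let $\mu$ be a reduced chord measure. Among the non-empty closed sets of representatives of $\Gamma_\mu$ that are invariant under mutation, there is one that is contained in all the others. The same holds for any permuton, with block flips in place of mutations.
\end{corollary}

\begin{proof}
The set of all representatives is compact and invariant. By Theorem~\ref{t1} or~\ref{t2} and compactness, any two non-empty closed invariant subsets meet. Their intersection is again closed and invariant. Hence the intersection of all of them is non-empty.
\end{proof}

In Example~\ref{e1}, this smallest set of permutons is $\{\pi_\times\}$. The second corollary turns convergence of graphs into convergence of their representations, however those are chosen.

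\begin{corollary}
Let $\mu$ be a reduced chord measure with only trivial shares. Let $w_n$ be closed words whose lengths tend to infinity and whose intersection graphs converge to $\Gamma_\mu$. Then $\mu_{w_n}\to\mu$ after suitable rotations and reflections.
\end{corollary}

\begin{proof}
Every limit point of the sequence $\mu_{w_n}$ represents $\Gamma_\mu$, so Theorem~\ref{t3} applies.
\end{proof}

For the last corollary, let $K$ be a plane convex body. Choose independent lines meeting $K$ according to the motion-invariant measure, and join two of them when they intersect inside $K$. In the limit, the degree distribution of this graph is a rescaling of the chord length distribution of $K$. Blaschke asked whether the chord length distribution determines $K$, and Mallows and Clark~\cite{MC} showed that it does not. The whole graph limit determines the shape of $K$.

The same construction applies to a \emph{simple} Riemannian surface, that is, a compact disc with strictly convex boundary on which any two points are joined by a unique geodesic and there are no conjugate points. In this case we choose maximal geodesics according to the Liouville measure.

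\begin{corollary}
A plane convex body is determined up to similarity by the graph limit of its random secants. A simple Riemannian surface is determined up to isometry and scaling by the graph limit of its random geodesics.
\end{corollary}

\begin{proof}
Scale the boundary to have length $1$ and parametrise it by arc length. Let $\mu$ be the law of the two ends of a random secant or geodesic. Almost surely, two of these intersect exactly when their ends alternate. By Crofton's formula~\cite{San}, $\mu$ has uniform marginals, and
\[ \deg_\mu(\{x,y\})=2\operatorname{dist}(x,y) \]
for all boundary points $x$ and $y$. In particular, $\mu$ is reduced.

We check that $\mu$ has only trivial shares. For a simple surface, this holds because every product of two non-empty open arcs has positive mass. For a convex body $K$, suppose that a non-trivial share and its complement have interiors $A$ and $B$ in $\partial K$. Every segment from $A$ to $B$ lies in $\partial K$, since otherwise the nearby lines would join $A$ to $B$ with positive probability. Choose $a\in A$ and $b\in B$ that are not among the countably many ends of maximal segments of $\partial K$. Then a single maximal segment contains $a$ and $b$, and it is the only one through either point. It therefore contains all of $A\cup B$, which is impossible.

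By Theorem~\ref{t3}, the graph limit determines $\mu$ up to rotation and reflection, and so it determines all distances between boundary points. These distances determine a plane convex body up to congruence. They determine a simple surface up to isometry by the boundary rigidity theorem of Pestov and Uhlmann~\cite{PU}.
\end{proof}

\end{document}
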